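\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pk}{\mathcal{H}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sldz}{\mathrm{SL}(2,\Z)}
\newcommand{\qm}[2]{\widetilde{M}_{#1}^{\leq #2}}
\newcommand{\abcd}{\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)}
\DeclareMathOperator{\De}{D}
\title{Depth of Rankin-Cohen brackets by bilinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Martin and Royer on Rankin-Cohen brackets of quasimodular forms. Read in weight $k-s$, the transformation law of a form of weight $k$ and depth at most $s$ is a homogeneous polynomial of degree $s$ in the bottom row of the matrix. The theorem then comes from the bilinearity of the usual brackets. The whole argument, including the covariance of these brackets, uses only the binomial theorem and Cauchy's formula.
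\end{abstract}

\maketitle

\section*{Introduction}

Our aim is to prove, with very little computation, that the Rankin-Cohen brackets of Martin and Royer \cite{MR} do not increase the total depth. We write $\qm ks$ for the space of quasimodular forms on $\sldz$ of weight $k$ and depth at most $s$ (see section~\ref{sec:qmf}), and we put $\De=\frac{1}{2\pi\ic}\frac{\dd}{\dd z}$.

The first section contains the definitions and a proof of the transformation law of the usual brackets.

The second section is devoted to the following result \cite[Theorem 1]{MR}.

\begin{thm}[Martin and Royer]\label{thm:main}
Let $k,\ell>0$ and $n\geq0$ be integers, and let $s,t$ be integers with $0\leq s\leq k/2$ and $0\leq t\leq\ell/2$. For all $f\in\qm ks$ and $g\in\qm{\ell}{t}$, the function
\[
\Phi_{n;k,s;\ell,t}(f,g)=\sum_{r=0}^n(-1)^r\binom{k-s+n-1}{n-r}\binom{\ell-t+n-1}{r}\De^rf\,\De^{n-r}g
\]
belongs to $\qm{k+\ell+2n}{s+t}$.
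\end{thm}

The idea is to let $\gamma=\abcd$ act on $f$ in weight $k-s$ instead of $k$. Quasimodularity then says that the result is a homogeneous polynomial of degree $s$ in $(c,d)$. Unlike the usual variable $c/(cz+d)$, the entries $c$ and $d$ are constants, so they come out of the bracket. The depths add because the degrees do.

\begin{rem}\label{rem:subgroup}
As in \cite{MR}, one may replace $\sldz$ by any subgroup of finite index. We check this at the end of section~\ref{sec:proof}.
\end{rem}

Martin and Royer compute the transformation law of every derivative $\De^rf$, reduce the theorem to a family of binomial identities, and prove these with generating series. Two simpler proofs have appeared since. Zemel \cite[Proposition 1.2 and Theorem 1.3]{Ze2} works with real-analytic quasimodular forms. He shows that the Maass-Shimura operator of index $k-s$ does not raise the depth, expands its iterates, and checks that the non-holomorphic terms cancel in the resulting triple sum. (He also treats general weights and the uniqueness of the brackets, which we do not discuss.) Nagatomo, Sakai and Zagier \cite{NSZ} show that the canonical higher Serre derivatives of index $k-s$ do not raise the depth, and then use the expression of the brackets in terms of these derivatives. They report that the extension of the brackets was also found by Choie and Lee, in another form, and by Zagier, who did not publish it.

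Each of these three proofs follows the depth through a family of higher derivatives and then needs an identity to recombine them. Both steps disappear here. We use no induction and no auxiliary differential operator, and we do not even need to know that the derivative of a quasimodular form is quasimodular.

Our two lemmas are known separately, and we prove both in full. Lemma~\ref{lem:cohen} is due to Cohen \cite[Theorem 7.1]{Co}, and its proof by a contour integral to Kobayashi and Pevzner \cite{KP}. Lemma~\ref{lem:hom} is an elementary part of the correspondence between $\qm ks$ and modular forms of weight $k-s$ with values in $\mathrm{Sym}^s\C^2$. For this correspondence, see Zemel \cite[Theorem 2.3]{Ze1} and Choie and Lee \cite{CL}, who also use brackets of vector-valued forms. Grabner \cite{Gr} and Pellarin \cite{Pe} apply it to modular differential equations. Our contribution is the observation that the two lemmas give theorem~\ref{thm:main} in one line. We have not found this deduction in the literature.

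The proof uses nothing about the brackets beyond their bilinearity, their covariance and their action on Fourier expansions. In the third section we work out an example and record the general statement, which also covers the higher Serre derivatives of \cite{NSZ}.

\section{Overview}

\subsection{Quasimodular forms}\label{sec:qmf}

Let $\pk$ be the upper half-plane. For a function $f$ on $\pk$, an integer $k$ and $\gamma=\abcd\in\mathrm{SL}(2,\R)$, put
\[
(f|_k\gamma)(z)=(cz+d)^{-k}f(\gamma z),\qquad \gamma z=\frac{az+b}{cz+d}.
\]

\begin{defi}\label{def:qm}
Let $k\in\Z$ and $s\in\Z_{\geq0}$. The space $\qm ks$ consists of the holomorphic functions $f$ on $\pk$ with the following two properties.
\begin{enumerate}
\item[(i)] There are holomorphic functions $Q_0,\dotsc,Q_s$ on $\pk$ such that
\begin{equation}\label{eq:qm}
(f|_k\gamma)(z)=\sum_{i=0}^sQ_i(z)\Bigl(\frac{c}{cz+d}\Bigr)^i
\end{equation}
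for all $z\in\pk$ and $\gamma=\abcd\in\sldz$.
\item[(ii)] The function $f$ is a power series in $e^{2\pi\ic z}$.
\end{enumerate}
\end{defi}

This definition is all that the proof needs from the theory of quasimodular forms.

\subsection{The usual Rankin-Cohen brackets}

Let $p,q\geq1$ and $n\geq0$ be integers. For arbitrary holomorphic functions $F$ and $G$ on $\pk$, put
\[
[F,G]_n^{p,q}=\sum_{r=0}^n(-1)^r\binom{p+n-1}{n-r}\binom{q+n-1}{r}\De^rF\,\De^{n-r}G.
\]

\begin{lem}\label{lem:cohen}
For every $\gamma\in\mathrm{SL}(2,\R)$, we have
\[
[F,G]_n^{p,q}\big|_{p+q+2n}\gamma=\bigl[F|_p\gamma,\,G|_q\gamma\bigr]_n^{p,q}.
\]
\end{lem}

\begin{proof}
Let $N=p+q+n-2\geq0$ and
\[
K(x,y,z)=\frac{(x-y)^N}{(x-z)^{q+n}(y-z)^{p+n}}.
\]
The binomial theorem, applied to $x-y=(x-z)-(y-z)$, gives
\[
K(x,y,z)=\sum_{r=1-p}^{q+n-1}\frac{(-1)^{p-1+r}N!}{(p-1+r)!\,(q+n-1-r)!}\cdot\frac{1}{(x-z)^{r+1}(y-z)^{n-r+1}}.
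\]
Multiply by $F(x)G(y)$ and integrate in $x$ and $y$ along any positively oriented circle $C\subset\pk$ surrounding $z$. By Cauchy's formula, the last fraction contributes
\[
(2\pi\ic)^{n+2}\,\frac{\De^rF(z)}{r!}\,\frac{\De^{n-r}G(z)}{(n-r)!}
\]
if $0\leq r\leq n$, and $0$ otherwise. Hence
\begin{equation}\label{eq:int}
[F,G]_n^{p,q}(z)=\lambda\oint_C\oint_CK(x,y,z)F(x)G(y)\,\dd x\,\dd y
\end{equation}
with the constant $\lambda=(-1)^{p-1}(p+n-1)!\,(q+n-1)!/\bigl((2\pi\ic)^{n+2}N!\bigr)$.

Now $\gamma x-\gamma y=\frac{x-y}{(cx+d)(cy+d)}$ and $\dd(\gamma x)=\frac{\dd x}{(cx+d)^2}$, so that
\[
K(\gamma x,\gamma y,\gamma z)\,\dd(\gamma x)\,\dd(\gamma y)
=\frac{(cz+d)^{p+q+2n}}{(cx+d)^p(cy+d)^q}\,K(x,y,z)\,\dd x\,\dd y.
\]
The lemma follows by writing \eqref{eq:int} at the point $\gamma z$, with the circle $\gamma C$, and substituting $(\gamma x,\gamma y)$ for $(x,y)$.
\end{proof}

\section{Rankin-Cohen brackets and depth}\label{sec:proof}

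We first rewrite the transformation law in weight $k-s$.

\begin{lem}\label{lem:hom}
Condition \textup{(i)} of definition~\ref{def:qm} holds if and only if there are holomorphic functions $f_0,\dotsc,f_s$ on $\pk$ such that
\begin{equation}\label{eq:hom}
f|_{k-s}\gamma=\sum_{i=0}^sc^id^{s-i}f_i
\end{equation}
for all $\gamma=\abcd\in\sldz$.
\end{lem}

\begin{proof}
Multiplied by $(cz+d)^s$, equation \eqref{eq:qm} reads
\[
(f|_{k-s}\gamma)(z)=\sum_{i=0}^sc^i(cz+d)^{s-i}Q_i(z).
\]
Expanding the powers of $cz+d$ gives \eqref{eq:hom}. To go back, substitute $d=(cz+d)-cz$ in \eqref{eq:hom} and expand. In both directions the new functions are $\Z[z]$-linear combinations of the old ones, independent of $\gamma$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
The integers $p=k-s$ and $q=\ell-t$ are positive, and the function to be studied is $h=[f,g]_n^{p,q}$. Like $f$ and $g$, it is a power series in $e^{2\pi\ic z}$. Let $f_0,\dotsc,f_s$ and $g_0,\dotsc,g_t$ be given by lemma~\ref{lem:hom}. By lemma~\ref{lem:cohen} and bilinearity, every $\gamma\in\sldz$ satisfies
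\begin{equation}\label{eq:main}
h|_{p+q+2n}\gamma=\bigl[f|_p\gamma,\,g|_q\gamma\bigr]_n^{p,q}
=\sum_{i=0}^s\sum_{j=0}^tc^{i+j}d^{s+t-i-j}\,[f_i,g_j]_n^{p,q}.
\end{equation}
Since $p+q+2n=(k+\ell+2n)-(s+t)$, this is \eqref{eq:hom} for the weight $k+\ell+2n$ and the depth bound $s+t$. By lemma~\ref{lem:hom}, $h\in\qm{k+\ell+2n}{s+t}$.
\end{proof}

\begin{rem}
We justify remark~\ref{rem:subgroup}. Lemma~\ref{lem:hom} and equation \eqref{eq:main} are unchanged when $\gamma$ runs over a subgroup, so only the cusps need attention. For a subgroup of finite index, condition (ii) is replaced by the requirement that the $Q_i$ have moderate growth (see \cite[\S5.3]{Za}), that is, are $O\bigl(((1+|z|^2)/\operatorname{Im}z)^A\bigr)$ on $\pk$ for some $A$. The holomorphic functions of moderate growth form a $\C$-algebra containing $z$. It is stable under $\De$, by Cauchy's estimate on the disc of centre $z$ and radius $\frac12\operatorname{Im}z$. It therefore contains the $f_i$, the $g_j$, their brackets, and finally the functions $Q_i$ attached to $h$.
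\end{rem}

\section{Applications}

\subsection{An equation of Ramanujan}

We illustrate \eqref{eq:main} on an example taken from \cite{MR}. The Eisenstein series $E_2$ satisfies $E_2|_2\gamma=E_2+\frac{6}{\pi\ic}\frac{c}{cz+d}$, which in the shape \eqref{eq:hom} becomes
\[
E_2|_1\gamma=d\,E_2+c\Bigl(zE_2+\frac{6}{\pi\ic}\Bigr).
\]
Let $\Delta$ be the normalized cusp form of weight $12$, and let
\[
h=[E_2,\Delta]_1^{1,12}=E_2\De\Delta-12\Delta\De E_2.
\]
From \eqref{eq:main} and $\De\Delta=E_2\Delta$ we get
\[
h|_{15}\gamma=d\,h+c\Bigl(zh+\frac{6}{\pi\ic}(\De\Delta-E_2\Delta)\Bigr)=(cz+d)h.
\]
Thus $h$ is a cusp form of weight $16$. Its first Fourier coefficient is $1$, so $h=\Delta E_4$. This is Ramanujan's equation $E_2^2-12\De E_2=E_4$.

\subsection{Other covariant operators}

The same argument extends any covariant operator to quasimodular forms.

\begin{prop}\label{prop:general}
Let $L$ be a multilinear differential operator in $m$ arguments, whose coefficients are power series in $e^{2\pi\ic z}$ converging on $\pk$. Assume that there are integers $p_1,\dotsc,p_m,w$ such that
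\[
L(F_1,\dotsc,F_m)|_w\gamma=L(F_1|_{p_1}\gamma,\dotsc,F_m|_{p_m}\gamma)
\]
for all holomorphic functions $F_1,\dotsc,F_m$ on $\pk$ and all $\gamma\in\sldz$. Then, for all integers $s_1,\dotsc,s_m\geq0$ with sum $s$,
\[
L\bigl(\qm{p_1+s_1}{s_1},\dotsc,\qm{p_m+s_m}{s_m}\bigr)\subset\qm{w+s}{s}.
\]
\end{prop}

\begin{proof}
Let $F_i\in\qm{p_i+s_i}{s_i}$. By lemma~\ref{lem:hom}, $F_i|_{p_i}\gamma$ is a homogeneous polynomial of degree $s_i$ in $(c,d)$, with holomorphic coefficients independent of $\gamma$. By covariance and multilinearity, $L(F_1,\dotsc,F_m)|_w\gamma$ is such a polynomial of degree $s$. Lemma~\ref{lem:hom} gives condition (i), and the assumption on the coefficients of $L$ gives condition (ii).
\end{proof}

For $m=1$, the hypothesis says that $L$ is a modular linear differential operator of type $(p_1,w)$ in the sense of \cite[\S3]{NSZ}. The $n$th canonical higher Serre derivative of index $k-s$ is such an operator, of type $(k-s,k-s+2n)$ \cite[\S5]{NSZ}. Proposition~\ref{prop:general} shows that it maps $\qm ks$ into $\qm{k+2n}{s}$. On $\sldz$, this is the result from which Nagatomo, Sakai and Zagier derive theorem~\ref{thm:main}.

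\end{document}
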